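\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\BR}{\overline{\mathcal{B}}}

\title{UPDATED $\boldsymbol{B_q\to\bar\ell\ell}$ IN THE STANDARD MODEL WITH THE
COMPLETE NLO QED MATRIX ELEMENT OF $\boldsymbol{O_{10}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The next-to-leading QED correction to the $B_q\to\bar\ell\ell$ matrix element of
the dominant operator is derived in closed form, without expanding in
$\Lambda_{\rm QCD}/m_b$. It contains a lepton-mass logarithm that survives in the
branching ratio extracted by experiments and is missing from current predictions.
The standard model value of $\BR[B_s\to\bar\mu\mu]$ decreases by $2.4\,\%$ to
$(3.55\pm0.11)\times10^{-9}$.
\end{abstract}

\section{Introduction}

The decays $B_q\to\bar\ell\ell$, with $q=d,s$ and $\ell=e,\mu,\tau$, are among the
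few flavor-changing neutral-current processes that can be predicted to a few
percent in the standard model (SM). They are both loop and helicity suppressed,
and in the absence of QED a single decay constant describes all long-distance
physics.

The 2024 world average~\cite{PDG} of the time-integrated branching ratio is
$\BR[B_s\to\bar\mu\mu]=(3.34\pm0.27)\times10^{-9}$. LHCb has since added Run~3
data and finds~\cite{LHCb26}
\begin{equation}
\label{eq:exp}
\begin{aligned}
 \BR[B_s\to\bar\mu\mu]_{\rm exp.}&=\big(3.25^{+0.26\,+0.13}_{-0.25\,-0.12}\big)\times10^{-9}\,,\\
 \BR[B_d\to\bar\mu\mu]_{\rm exp.}&=\big(1.14^{+0.42\,+0.06}_{-0.39\,-0.05}\big)\times10^{-10}\,.
\end{aligned}
\end{equation}
An error of $0.16\times10^{-9}$ is projected for the $B_s$ mode~\cite{LHCbU2}.

The SM prediction $(3.65\pm0.23)\times10^{-9}$ of~\cite{PRL,Moriond} combined the
next-to-leading order (NLO) electroweak~\cite{BGS} and the next-to-next-to-leading
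order QCD~\cite{HMS} corrections to the Wilson coefficient $C_{10}$. It left out
QED corrections to the matrix elements. Beneke, Bobeth and
Szafron~\cite{BBS1,BBS2} later calculated those enhanced by
$m_b/\Lambda_{\rm QCD}$, see also~\cite{FGHS}. They stem from operators other than
$O_{10}$ and amount to $-0.5\,\%$. Including them, Czaja and Misiak~\cite{CM}
obtained the current reference value
\begin{equation}
\label{eq:CM}
 \BR[B_s\to\bar\mu\mu]=(3.64\pm0.12)\times10^{-9}\,.
\end{equation}
Its second largest error is a non-parametric one of $1.5\,\%$, attributed mainly
to unknown QED effects. Recently an additional Coulomb correction of $+2.3\,\%$ has
been proposed~\cite{MN}.

All these predictions refer to the so-called non-radiative rate.
Following~\cite{BGGI}, it is identified with the rate inclusive of bremsstrahlung,
and hence with the measured one, up to ${\cal O}(\alpha_e)$ terms that are assumed
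to have no enhancement. Here we calculate the whole ${\cal O}(\alpha_e)$
correction for $O_{10}$ and find that this assumption fails. For light leptons the
inclusive rate is multiplied by
\begin{equation}
\label{eq:main}
 1+\frac{\alpha_e}{\pi}\left(\frac54-\frac32\ln\frac{m_{B_q}^2}{m_\ell^2}\right).
\end{equation}
For muons this is $-2.4\,\%$, five times the power-enhanced effect and more than
the entire non-parametric error of (\ref{eq:CM}).

The logarithm itself is familiar from $\pi\to\ell\nu$~\cite{Kinoshita}, from Higgs
decays~\cite{BL,DH} and from point-like models of
$\pi^0\to\bar ee$~\cite{Bergstrom}. We show that for $O_{10}$ the point-like
result holds exactly, apart from a QED shift of the decay constant and a
short-distance constant, which we calculate. We also show that the logarithm is not
removed by the experimental treatment of radiation. The derivation is given in
section~\ref{sec:theory}, together with a representation of the $O_9$ matrix
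element that holds to all powers of $\Lambda_{\rm QCD}/m_b$. Predictions and
uncertainties follow in section~\ref{sec:numeric}.

\section{Theory of $\boldsymbol{B_q\to\bar\ell\ell}$ at NLO in QED}
\label{sec:theory}

We use the effective Lagrangian in the normalization of~\cite{Moriond},
\begin{equation}
 {\cal L}_{\rm dim=6}={\cal N}^{\,q}_{\rm eff}\sum_iC_i(\mu_b)\,O_i+\mbox{h.c.}\,,
 \qquad
 {\cal N}^{\,q}_{\rm eff}=\frac{G_F^2m_W^2}{\pi^2}V_{tb}^{}V_{tq}^*\,,
\end{equation}
with $O_9=J_\rho\,(\bar\ell\gamma^\rho\ell)$,
$O_{10}=J_\rho\,(\bar\ell\gamma^\rho\gamma_5\ell)$ and
$J_\rho=\bar q\gamma_\rho P_Lb$. The matrix elements have to be renormalized in
the scheme in which $C_{10}$ is known~\cite{BGS,BGGH}. This is $\overline{\rm MS}$
in $d=4-2\epsilon$ dimensions, with anticommuting $\gamma_5$ and the evanescent
operators
\begin{equation}
\label{eq:evan}
\begin{aligned}
 E_9&=(\bar q\gamma_\mu\gamma_\nu\gamma_\rho P_Lb)
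      (\bar\ell\gamma^\mu\gamma^\nu\gamma^\rho\ell)-10\,O_9+6\,O_{10}\,,\\
 E_{10}&=(\bar q\gamma_\mu\gamma_\nu\gamma_\rho P_Lb)
      (\bar\ell\gamma^\mu\gamma^\nu\gamma^\rho\gamma_5\ell)+6\,O_9-10\,O_{10}\,.
\end{aligned}
\end{equation}
The meson has momentum $p$ and mass $M$. The lepton and antilepton have momenta
$p_1$, $p_2$ and pole mass $m$. The charges are $Q_q=Q_b=-1/3$ and $Q_\ell=-1$,
and we abbreviate
\begin{equation}
 \beta=\sqrt{1-4m^2/M^2}\,,\qquad L=\ln(M^2/m^2)\,.
\end{equation}
At leading order (LO) in QED,
$\langle0|J_\rho|\bar B_q\rangle=-\frac i2f_{B_q}p_\rho$ implies
$\langle O_9\rangle_0=0$ and
$\langle O_{10}\rangle_0=-if_{B_q}m\,\bar u\gamma_5v$. This gives~\cite{PRL,DeBruyn}
\begin{equation}
\label{eq:LO}
 \BR_{\rm LO}=\frac{|{\cal N}^{\,q}_{\rm eff}|^2f_{B_q}^2\,M\,m^2\beta}
 {8\pi\,\Gamma_H^q}\,|C_{10}(\mu_b)|^2\,,
\end{equation}
where $\Gamma_H^q$ is the width of the heavy mass eigenstate.

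Beyond LO we denote by $\BR(x)$ the branching ratio with the cut
$z\equiv(p_1+p_2)^2/M^2>1-x$, so that $\BR(1)$ is inclusive of bremsstrahlung. As
in~\cite{PRL,BGGI}, the amplitude for direct emission of a real photon from the
quarks is counted as background. The ${\cal O}(\alpha_e)$ corrections then fall
into three separately gauge-invariant classes, according to whether the photon
couples only to quarks, to a quark and a lepton, or only to leptons.

\paragraph{Photons coupled only to quarks.}
The lepton current factorizes and multiplies $\langle0|J_\rho|\bar B_q\rangle$
evaluated in QCD$\times$QED. Since $Q_q=Q_b$, the current $J_\rho$ is gauge
invariant and conserved up to mass terms, so it is not renormalized. The meson is
neutral, so there is no infrared divergence. By Lorentz covariance the matrix
element is again $-\frac i2f_{B_q}p_\rho$. This class is therefore included by
reading $f_{B_q}$ in (\ref{eq:LO}) as the decay constant in QCD$\times$QED.

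\paragraph{Photon exchange between quarks and leptons.}
To all orders in QCD this class is governed by the tensor
\begin{equation}
 H_{\mu\rho}(k,p)=-i\int d^4y\,e^{iky}\,
 \langle0|T\,j_\mu(y)J_\rho(0)|\bar B_q(p)\rangle\,,
\end{equation}
where $j_\mu$ is the electromagnetic current of all quarks. Its contribution to
$\langle O_i\rangle$ is $\bar u\,K_i\,v$, with
\begin{equation}
\label{eq:K}
 K_i(p_1,p_2)=\frac{\alpha_e}{4\pi}Q_\ell\int\frac{d^4k}{i\pi^2}\,
 \frac{H_{\mu\rho}(k,p)}{k^2}
 \Big[\gamma^\mu S(p_1-k)\,\Gamma_i^\rho+\Gamma_i^\rho\,S(k-p_2)\gamma^\mu\Big]\,.
\end{equation}
Here $S(l)=(\slashed l+m)/(l^2-m^2)$, $\Gamma_9^\rho=\gamma^\rho$ and
$\Gamma_{10}^\rho=\gamma^\rho\gamma_5$. To isolate the ultraviolet divergence we
split the photon propagator in the manner of Sirlin~\cite{Sirlin},
\begin{equation}
\label{eq:split}
 \frac1{k^2}=\frac1{k^2}\,\frac{\Lambda^2}{\Lambda^2-k^2}+\frac1{k^2-\Lambda^2}\,,
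 \qquad\Lambda\gg M\,.
\end{equation}
The first term gives a convergent four-dimensional integral $K_i^<$, which holds
all the dependence on the structure of the meson.

For $O_{10}$ this long-distance part vanishes, whatever the form of $H_{\mu\rho}$.
A spinless particle has two independent amplitudes for decay into a fermion pair.
Hence, for all on-shell momenta with $(p_1+p_2)^2=M^2$,
\begin{equation}
\label{eq:SP}
 (\slashed p_1+m)\,K_{10}^<(p_1,p_2)\,(\slashed p_2-m)
 =(\slashed p_1+m)(A_S+A_P\gamma_5)(\slashed p_2-m)\,,
\end{equation}
with constants $A_{S,P}$. Now apply charge conjugation, $X^c=CX^TC^{-1}$, to the
lepton matrices alone. It reverses products, sends $\gamma^\mu\to-\gamma^\mu$ and
$S(l)\to S(-l)$, and leaves $1$, $\gamma_5$ and $\gamma^\rho\gamma_5$ unchanged.
Because $H_{\mu\rho}$ depends on the lepton momenta only through their sum,
(\ref{eq:K}) yields
\begin{equation}
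 K_{10}^<(p_1,p_2)^c=-K_{10}^<(p_2,p_1)\,.
\end{equation}
The conjugate of (\ref{eq:SP}) is thus (\ref{eq:SP}) with
$p_1\leftrightarrow p_2$ and the opposite sign on the left-hand side. It follows
that
\begin{equation}
\label{eq:zero}
 A_S=A_P=0\,.
\end{equation}
In other words, a lepton pair with $J=0$ is $C$-even, while the product of a vector
and an axial lepton current is $C$-odd. The absence of $C_{10}$ from the
power-enhanced term of~\cite{BBS1} is the leading-power case of (\ref{eq:zero}).
A related use of the lepton-exchange symmetry in $K\to\pi\bar\ell\ell$ can be found
in~\cite{KS}.

The second term of (\ref{eq:split}) is a short-distance effect, in which masses and
external momenta can be dropped. On the quark line it involves
$\gamma_\mu\slashed k\gamma_\rho-\gamma_\rho\slashed k\gamma_\mu
=2k^\nu\gamma_{[\mu\nu\rho]}$, where $\gamma_{[\mu\nu\rho]}$ is the antisymmetrized
product. On the lepton line it involves the same combination with the opposite
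sign. Let
\begin{equation}
 X_9=(\bar q\gamma_{[\mu\nu\rho]}P_Lb)(\bar\ell\gamma^{[\mu\nu\rho]}\ell)\,,\qquad
 X_{10}=(\bar q\gamma_{[\mu\nu\rho]}P_Lb)(\bar\ell\gamma^{[\mu\nu\rho]}\gamma_5\ell)\,.
\end{equation}
With the $\overline{\rm MS}$ measure understood, the four diagrams add up to
\begin{equation}
\label{eq:UV}
 -\frac{\alpha_e}{4\pi}Q_qQ_\ell\,\frac4d\int\frac{d^dk}{i\pi^2}\,
 \frac{X_i}{k^2(k^2-\Lambda^2)}
 =-\frac{\alpha_e}{4\pi}Q_qQ_\ell
 \left(\frac1\epsilon+\ln\frac{\mu_b^2}{\Lambda^2}+\frac32\right)X_i\,.
\end{equation}
The identity
$\gamma_\mu\gamma_\nu\gamma_\rho\otimes\gamma^\mu\gamma^\nu\gamma^\rho
=\gamma_{[\mu\nu\rho]}\otimes\gamma^{[\mu\nu\rho]}+(3d-2)\,\gamma_\mu\otimes\gamma^\mu$
and the definitions (\ref{eq:evan}) give
\begin{equation}
\label{eq:X}
 X_9=E_9-6\,O_{10}+6\epsilon\,O_9\,,\qquad
 X_{10}=E_{10}-6\,O_9+6\epsilon\,O_{10}\,.
\end{equation}
For $i=10$ the poles multiplying $E_{10}$ and $O_9$ are subtracted, and the LO
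matrix elements of both operators vanish. Only the term $\epsilon\,O_{10}$
survives. The whole class therefore contributes
\begin{equation}
\label{eq:ql}
 \langle O_{10}\rangle_{q\ell}
 =-\frac{3\alpha_e}{2\pi}\,Q_qQ_\ell\,\langle O_{10}\rangle_0
 =-\frac{\alpha_e}{2\pi}\,\langle O_{10}\rangle_0\,.
\end{equation}
This constant appears because $E_{10}$ mixes lepton bilinears of opposite $C$
parity in $d$ dimensions. It cancels the corresponding scheme dependence of
$C_{10}$. Its corrections are of order $\alpha_e\alpha_s$, which is beyond the
accuracy of the matching calculation.

\paragraph{Photons coupled only to leptons.}
The quark current now factorizes and supplies $p_\rho$, the total momentum entering
the axial lepton current. The axial Ward identity replaces that current by
$2m_0\,\bar\ell\gamma_5\ell$, with the bare mass $m_0=Z_mm$. The anomaly involves
two photons and does not affect the rate at ${\cal O}(\alpha_e)$. For virtual and
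real photons of any energy, this class is thus identical to the correction for an
elementary pseudoscalar with a Yukawa coupling. The inclusive result for that
problem is known~\cite{DH,Bergstrom}. We go through the short calculation because
the dependence on the cut is needed.

With $D_1=k^2+2k\cdot p_1$ and $D_2=k^2-2k\cdot p_2$, the Dirac equation reduces the
numerator of the vertex diagram to
\begin{equation}
 \bar u\,(2p_1^\mu+\gamma^\mu\slashed k)\gamma_5(\slashed k\gamma_\mu-2p_{2\mu})\,v
 =\big[-4p_1\!\cdot p_2+2(D_1+D_2)+(d-4)k^2\big]\,\bar u\gamma_5v\,.
\end{equation}
Divided by $k^2D_1D_2$ and integrated, the three terms give
$-4p_1\!\cdot p_2\,C_0$, $4(U+2)$ and $-2$ in units of $\alpha_e/4\pi$. Here
$U=1/\epsilon+\ln(\mu_b^2/m^2)$ and, for a small photon mass $\lambda$,
\begin{equation}
 C_0=-\frac12\int_0^1\frac{dy}{P_y^2}\ln\frac{P_y^2}{\lambda^2}\,,\qquad
 P_y^2=m^2-y(1-y)M^2-i0\,.
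\end{equation}
In the same units the on-shell renormalization constants are $Z_m-1=-(3U+4)$ and
$Z_2-1=-(U+4+2\ln\frac{\lambda^2}{m^2})$. The LO amplitude is therefore multiplied
by
\begin{equation}
 F_P=1-\frac{\alpha_e}{2\pi}
 \left[2p_1\!\cdot p_2\,C_0+1+\ln\frac{\lambda^2}{m^2}\right].
\end{equation}
For $m\ll M$ one has
$M^2\,{\rm Re}\,C_0=L\ln\frac{m^2}{\lambda^2}+\frac12L^2-\frac23\pi^2$. In units of
$\alpha_e/\pi$, the virtual correction to the rate and the standard eikonal
integral~\cite{tHV} for photon energies below $xM/2\ll M$ are then
\begin{equation}
\begin{aligned}
 \Delta_{\rm virt}&=(L-1)\ln\frac{\lambda^2}{m^2}-\frac{L^2}2+\frac{2\pi^2}3-1\,,\\
 \Delta_{\rm soft}&=(L-1)\ln\frac{x^2M^2}{\lambda^2}-\frac{L^2}2+L-\frac{\pi^2}3\,.
\end{aligned}
\end{equation}
Their sum is
\begin{equation}
\label{eq:SV}
 \Delta(x)=2(L-1)\ln x+\frac{\pi^2}3-1\,,\qquad x\ll1\,.
\end{equation}

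For a real photon of arbitrary momentum $k$, put $s_i=2k\cdot p_i$ and
$w=2p_1/s_1-2p_2/s_2$. Up to a factor $e$ and a phase, $\bar u\gamma_5v$ is replaced
by $\bar u\,[\varepsilon^*\!\cdot w+(s_1^{-1}+s_2^{-1})\,
\slashed\varepsilon^*\slashed k\,]\gamma_5v$. Summed over spins and polarizations,
its square is
\begin{equation}
\label{eq:T}
 T=-2M^2w^2+\frac{4(s_1+s_2)^2}{s_1s_2}
  =\frac{4M^4(1+z^2)}{s_1s_2}-\frac{8m^2M^2(s_1+s_2)^2}{s_1^2s_2^2}\,,
\end{equation}
and $d\BR/\BR_{\rm LO}=\alpha_e\,T\,ds_1ds_2/(8\pi M^4\beta)$. We substitute
$s_{1,2}=\frac12M^2(1-z)(1\mp\beta_z\cos\theta)$, where
$\beta_z^2=1-4m^2/(zM^2)$, and integrate over $\cos\theta$ to get
\begin{equation}
\label{eq:spec}
 \frac1{\BR_{\rm LO}}\frac{d\BR}{dz}=\frac{\alpha_e}{\pi}\,\frac1{\beta\,(1-z)}
 \left[\Big(1+z^2-\frac{4m^2}{M^2}\Big)\ln\frac{1+\beta_z}{1-\beta_z}
 -2z\beta_z\right].
\end{equation}
For $m\ll M$ the square bracket becomes $(1+z^2)(L+\ln z)-2z$. Integrating
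(\ref{eq:spec}) and adding (\ref{eq:SV}) gives, for any cut,
\begin{equation}
\label{eq:Dx}
\begin{aligned}
 \Delta(x)={}&2(L-1)\ln x-\Big(2x-\frac{x^2}2\Big)L+\frac{\pi^2}3-1
 -2\,{\rm Li}_2(x)\\
 &+\frac{(1-x)(3-x)}2\ln(1-x)+\frac{7x}2-\frac{x^2}4\,,
\end{aligned}
\end{equation}
up to terms suppressed by $m^2/M^2$. In particular,
\begin{equation}
\label{eq:D1}
 \Delta(1)=\frac94-\frac32L\,.
\end{equation}

For arbitrary lepton mass we take the inclusive correction to a pseudoscalar decay
from~\cite{DH}, in the form given in~\cite{Djouadi}, with
$\frac43\alpha_s\to\alpha_e$. With $\xi=(1-\beta)/(1+\beta)$ it reads
\begin{equation}
\label{eq:Dm}
\begin{aligned}
 \Delta(1)={}&\frac{1+\beta^2}\beta\left[4\,{\rm Li}_2(\xi)+2\,{\rm Li}_2(-\xi)
 +\ln\xi\,\Big(3\ln\frac2{1+\beta}+2\ln\beta\Big)\right]\\
 &-3L-4\ln\beta-\frac{19+2\beta^2+3\beta^4}{16\beta}\ln\xi+\frac38(7-\beta^2)\,.
\end{aligned}
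\end{equation}
A cut is imposed by subtracting the integral of (\ref{eq:spec}) over $z<1-x$. For
$\beta\to1$, (\ref{eq:Dm}) reproduces (\ref{eq:D1}). For $\beta\to0$ it reproduces
the Sommerfeld term $\pi^2/(2\beta)$. The Coulomb attraction of the leptons is part
of $F_P$, so the factor proposed in~\cite{MN} must not be applied in addition. Nor
does that factor approximate the full result far from threshold, since it
corresponds to $\Delta=\pi^2$.

\paragraph{The branching ratio.}
Adding the three classes, we arrive at
\begin{equation}
\label{eq:BR}
 \BR(x)=\BR_{\rm LO}\;\eta_{10}(x)\;\eta_{\rm SD}\,,\qquad
 \eta_{10}(x)=1+\frac{\alpha_e}\pi\big[\Delta(x)-1\big]\,,
\end{equation}
where the $-1$ comes from (\ref{eq:ql}). Inserting (\ref{eq:D1}) gives
(\ref{eq:main}). The factor $\eta_{10}$ contains no hadronic parameter. It is common
to $B_q$ and $\bar B_q$, so the time integration is unaffected. The
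structure-dependent factor $\eta_{\rm SD}=1+{\cal O}(\alpha_e)$ collects the
interference of the LO amplitude with the operators $O_{i\ne10}$.

The coefficient of $L$ can be checked independently. In terms of the
$\overline{\rm MS}$ lepton mass
$\overline m(M)=m\,[1-\frac{\alpha_e}{4\pi}(4+3L)]$ one has
\begin{equation}
\label{eq:run}
 m^2\Big[1+\frac{\alpha_e}\pi\Delta(1)\Big]
 =\overline m(M)^2\Big[1+\frac{17}4\frac{\alpha_e}\pi\Big]+{\cal O}(\alpha_e^2)\,.
\end{equation}
The inclusive rate is thus free of mass singularities, as it should be, but only
when the helicity suppression is expressed through the running mass. The
predictions~\cite{PRL,BBS2,CM} use the pole mass.

\paragraph{The operator $\boldsymbol{O_9}$.}
The same method shows which lepton-mass logarithms $O_9$ contributes to
$\eta_{\rm SD}$. By vector-current conservation only (\ref{eq:K}) matters, and only
its pseudoscalar amplitude
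$-{\rm Tr}[(\slashed p_2-m)\gamma_5(\slashed p_1+m)K_9]/(2M^2)$ interferes with the
LO one. In this trace each of the two lepton numerators gives $4m\,t^{\mu\rho}$,
where
\begin{equation}
 t^{\mu\rho}=\tfrac14{\rm Tr}[\gamma_5\slashed p\gamma^\mu\slashed k\gamma^\rho]\,,
 \qquad t^{\mu\rho}t_{\mu\rho}=2\,[k^2M^2-(k\cdot p)^2]\,.
\end{equation}
A single form factor $G$ is therefore projected out of
$H_{\mu\rho}=-\frac i2f_{B_q}\,G(k^2,(p-k)^2)\,t_{\mu\rho}+\ldots$ The two lepton
denominators contribute equally. Adding the short-distance part from (\ref{eq:UV})
and (\ref{eq:X}), we find for the pseudoscalar amplitude in units of
$\langle O_{10}\rangle_0$
\begin{equation}
\label{eq:r9}
 r_9=\frac{\alpha_e}\pi Q_\ell\left\{\frac32Q_q\Big(\ln\frac{\mu_b^2}{\Lambda^2}+\frac32\Big)
 +\int\frac{d^4k}{i\pi^2}\,\frac{\Lambda^2}{\Lambda^2-k^2}\,
 \frac{(k\cdot p)^2/M^2-k^2}{k^2\,(k^2-2k\cdot p_1)}\;G\right\},
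\end{equation}
up to ${\cal O}(M^2/\Lambda^2)$ and short-distance ${\cal O}(\alpha_e\alpha_s)$
terms. It enters $\eta_{\rm SD}$ as $2\,{\rm Re}(C_9r_9/C_{10})$.

Equation (\ref{eq:r9}) passes three checks. First, $G\to-2Q_q/k^2$ at large $k$, so
$\Lambda$ drops out. Second, $dr_9/d\ln\mu_b=\alpha_e/\pi$ cancels the one-loop
running $dC_{10}/d\ln\mu_b=-(\alpha_e/\pi)\,C_9$~\cite{BGGH}. This also confirms the
sign and size of (\ref{eq:UV}), and with them (\ref{eq:ql}). Third, the region where
the photon is collinear to the lepton, with momentum fraction $y$, gives
\begin{equation}
\label{eq:coll}
 r_9\big|_{\rm coll}=\frac{\alpha_e}{4\pi}Q_\ell\,M^2\int_0^1dy\,y^2
 \int_{y^2m^2/(1-y)}^\infty\frac{d\kappa^2}{\kappa^2}\;
 G\big(-\kappa^2,(1-y)M^2\big)\,.
\end{equation}
At leading power $G=Q_q\int d\omega\,\phi_+(\omega)/(yM\omega+\kappa^2)$, with the
meson distribution amplitude $\phi_+$, and (\ref{eq:coll}) turns into
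\begin{equation}
 \frac{\alpha_e}{4\pi}Q_\ell Q_q\,M\int_0^1dy\,y\int_0^\infty\frac{d\omega}\omega\,
 \phi_+(\omega)\left[\ln\frac{M\omega}{m^2}+\ln\frac{1-y}y\right].
\end{equation}
This is the power-enhanced $C_9$ term of~\cite{BBS1}. Further logarithms of $m$ from
$O_9$ arise through corrections to the $B_q\to\gamma$ form factor
$G(0,(1-y)M^2)$. They only modify a term that is itself about $1\,\%$ of the rate.

\paragraph{The measured quantity.}
The non-radiative rate of~\cite{BGGI,BBS2} is defined by dividing $\BR(x)$ at small
$x$ by the soft factor $x^{2\alpha_e(L-1)/\pi}$. By (\ref{eq:SV}) and (\ref{eq:BR})
it equals $\BR_{\rm LO}\,\eta_{\rm SD}$ times
\begin{equation}
 1+\frac{\alpha_e}\pi\Big(\frac{\pi^2}3-2\Big)=1.003\,.
\end{equation}
The existing predictions are therefore accurate for this quantity. The soft factor
equals one at $x=1$, which suggested that it is also the inclusive rate. However,
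the soft approximation omits the hard-collinear term $-(1+z)L$ of (\ref{eq:spec}),
whose integral is $-\frac32L$.

The experiments simulate bremsstrahlung with PHOTOS~\cite{PHOTOS}, which adds
photons, including hard collinear ones, to two-body events without changing the
number of events. Let $P$ be the true fraction of signal lost through radiation, and
$P_{\rm gen}$ the simulated one. An analysis that normalizes its efficiency to all
generated decays reports
\begin{equation}
\label{eq:gen}
 \BR_{\rm exp.}=\BR(1)\,\frac{1-P}{1-P_{\rm gen}}\,.
\end{equation}
For any generator with the correct soft and collinear limits, $P_{\rm gen}-P$
contains no term $\alpha_eL$. The logarithm in (\ref{eq:D1}) is thus present in
$\BR_{\rm exp.}$. As an illustration, consider $B_s\to\bar\mu\mu$ with a dimuon mass
above $4.9$~GeV, or $x=0.166$. Here $\Delta(x)=-24.8$, and a correct generator
restores $P=\frac{\alpha_e}\pi[\Delta(1)-\Delta(x)]=3.5\,\%$ of the rate. To reach
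the non-radiative rate it would have to restore $5.7\,\%$.

The remaining difference $P_{\rm gen}-P$ is small. For $m\ll M$, (\ref{eq:T}) also
describes the Higgs decay $H\to\bar\mu\mu\gamma$, for which PHOTOS agrees with the
exact distributions to better than $1\,\%$~\cite{AJNW}. Even for a cut as tight as
$x=0.02$, $P$ is only about $20\,\%$ in Higgs decay and $10\,\%$ in $B_s$ decay. We
therefore estimate $|P_{\rm gen}-P|\lesssim0.2\,\%$ and compare the measurements
with $\BR(1)$.

\section{Updated prediction of $\boldsymbol{B_q\to\bar\ell\ell}$}
\label{sec:numeric}

Table~\ref{tab:eta} lists the correction for all six channels. We use
$\alpha_e=1/137.036$, $m_{B_s}=5366.9$~MeV, $m_{B_d}=5279.7$~MeV and
$m_{e,\mu,\tau}=0.511$, $105.66$, $1776.9$~MeV. Of the $-2.44\,\%$ in
$B_s\to\bar\mu\mu$, the lepton line contributes $-2.21\,\%$ and the constant
(\ref{eq:ql}) contributes $-0.23\,\%$.

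\begin{table}[t]
\caption{The inclusive correction (\ref{eq:Dm}) and the factor $\eta_{10}$ of
(\ref{eq:BR}).}
\label{tab:eta}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||ccc|ccc}
 &$B_s\to\bar ee$&$B_s\to\bar\mu\mu$&$B_s\to\bar\tau\tau$
 &$B_d\to\bar ee$&$B_d\to\bar\mu\mu$&$B_d\to\bar\tau\tau$\\
\hline\hline
 $\Delta(1)$&$-25.53$&$-9.52$&$+1.72$&$-25.48$&$-9.47$&$+1.89$\\
 $\eta_{10}(1)$&$0.9384$&$0.9756$&$1.0017$&$0.9385$&$0.9757$&$1.0021$
\end{tabular}
\end{center}
\end{table}

To isolate the new effect we keep the input of~\cite{CM}:
$f_{B_s}=230.3(1.3)$~MeV, the inclusive value $|V_{cb}|=0.04197(48)$,
$|V_{tb}^*V_{ts}^{}/V_{cb}|=0.9820(4)$, $\tau_H^s=1.622(8)$~ps,
$M_t=172.57(29)$~GeV and $\alpha_s(m_Z)=0.1180(9)$. The parametrization
of~\cite{PRL} then gives $\BR_{\rm LO}=8.56\times10^{-14}$, $3.657\times10^{-9}$ and
$7.75\times10^{-7}$ for $B_s$ decays into $e$, $\mu$ and $\tau$. For muons we take
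the power-enhanced result $\eta_{\rm SD}=0.995^{+0.003}_{-0.005}$~\cite{BBS2,CM},
which involves different operators and does not overlap with $\eta_{10}$. For
$B_d\to\bar\mu\mu$ we start from the value $(1.03\pm0.05)\times10^{-10}$
of~\cite{BBS2}, which already includes $\eta_{\rm SD}$. The predictions to be
compared with (\ref{eq:exp}) are
\begin{equation}
\label{eq:pred}
 \BR[B_s\to\bar\mu\mu]=(3.55\pm0.11)\times10^{-9}\,,\qquad
 \BR[B_d\to\bar\mu\mu]=(1.00\pm0.05)\times10^{-10}\,.
\end{equation}
The distance between the $B_s$ prediction and the LHCb result shrinks from
$1.2\,\sigma$ to $1.0\,\sigma$. Equation~(\ref{eq:Dx}) also provides a prediction
that involves no extrapolation below the mass window,
\begin{equation}
 \BR[B_s\to\bar\mu\mu]_{\,m_{\bar\mu\mu}>4.9\,{\rm GeV}}
 =(3.42\pm0.11)\times10^{-9}\,.
\end{equation}
For the other $B_s$ channels we leave the structure-dependent factor explicit,
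because the muon value does not carry over:
\begin{equation}
 \BR[B_s\to\bar ee]=(8.03\pm0.25)\times10^{-14}\,\eta_{\rm SD}^e\,,\qquad
 \BR[B_s\to\bar\tau\tau]=(7.76\pm0.24)\times10^{-7}\,\eta_{\rm SD}^\tau\,.
\end{equation}

The error budget is shown in table~\ref{tab:err}. Higher orders in $\eta_{10}(1)$
can be estimated from (\ref{eq:run}), since the leading logarithms are those of the
running mass. For muons their exponentiation adds
$\frac12(3\alpha_eL/2\pi)^2=0.04\,\%$, and using $\alpha_e(M)\approx1/132$ subtracts
$0.1\,\%$. We assign $0.1\,\%$ for muons and $0.3\,\%$ for electrons.

We do not reduce the non-parametric error, because two QED effects still lack a
numerical evaluation. One is the lepton-independent difference between $f_{B_q}$ in
QCD$\times$QED and in pure QCD. The other is the part of $\eta_{\rm SD}$ without
power enhancement. For $O_9$ it requires the form factor in (\ref{eq:r9}), and its
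natural size is $\frac{\alpha_e}{2\pi}Q_qQ_\ell\,L\approx0.3\,\%$. The total error
is consequently unchanged and still dominated by $V_{cb}$. The gain is the removal
of a bias as large as the CKM error, which the previous budget did not cover.

\begin{table}[t]
\caption{Relative uncertainties of $\BR[B_s\to\bar\mu\mu]$. The entries for
$\eta_{10}$ and for the generator in (\ref{eq:gen}) are estimated in the text. The
others and the total are those quoted in~\cite{CM}; the two new entries do not
change the total.}
\label{tab:err}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc|cc|ccc|c|c}
 $f_{B_s}$&CKM&$\tau_H^s$&$M_t$&$\alpha_s$&$\eta_{\rm SD}$&$\eta_{10}$&generator
 &non-param.&$\sum$\\
\hline\hline
 $1.1\,\%$&$2.3\,\%$&$0.5\,\%$&$0.5\,\%$&$0.1\,\%$&$0.5\,\%$&$0.1\,\%$&$0.2\,\%$
 &$1.5\,\%$&$3.2\,\%$
\end{tabular}
\end{center}
\end{table}

The dependence on $V_{cb}$ and $f_{B_q}$ can be avoided by normalizing to the mass
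difference $\Delta M_q$~\cite{Buras03}. The factor $\eta_{10}$ does not cancel in
that ratio. It multiplies the quantities $\kappa_{q\ell}\propto\BR/\Delta M_q$
of~\cite{PRL,Moriond}, which are lepton universal at LO. Applied to the
$V_{cb}$-independent prediction $(3.78^{+0.15}_{-0.10})\times10^{-9}$ of~\cite{BV},
it gives
\begin{equation}
 \BR[B_s\to\bar\mu\mu]_{\Delta M_s}=\big(3.69^{+0.15}_{-0.10}\big)\times10^{-9}\,.
\end{equation}
Conversely, a value of $|C_{10}|$ extracted from the measured branching ratio
increases by $1.2\,\%$.

\section{Conclusions}

The NLO QED correction to the $B_q\to\bar\ell\ell$ matrix element of $O_{10}$ has
been determined for any lepton mass and any cut on the dilepton mass. Charge
conjugation of the leptons removes all long-distance photon exchange between quarks
and leptons, so the decay constant remains the only hadronic input for this
operator. The bremsstrahlung-inclusive branching ratios change by $-6.2\,\%$,
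$-2.4\,\%$ and $+0.2\,\%$ for $\ell=e$, $\mu$ and $\tau$. For light leptons most of
the shift is the running of the lepton mass up to $m_{B_q}$, which the soft-photon
extrapolation misses. The updated SM prediction is
$\BR[B_s\to\bar\mu\mu]=(3.55\pm0.11)\times10^{-9}$. A numerically complete NLO
result still needs the QED correction to $f_{B_q}$ and the matrix elements of the
other operators beyond their power-enhanced terms. For $O_9$ this task has been
reduced to an integral over a single form factor.

\end{document}
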